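# Finite-dimensional irreducible representations of the queer Yangian and the quantum queer loop superalgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite-dimensional irreducible modules over Nazarov's Yangian $\mathrm Y(\mathfrak q_n)$ and over the Chen–Guay superalgebra $\mathrm U_q(\widehat{\mathfrak q}_n)$, for all $n$ and all $q$ that are not roots of unity. The answer is given by Drinfeld polynomials in a variable $t$ that is quadratic over the spectral parameter.

## 1. Introduction

### 1.1. Known results

Drinfeld [D] classified the finite-dimensional irreducible modules over the Yangians of simple Lie algebras. The problem was solved for $\mathfrak{gl}_{m|n}$ by Zhang [Z]. The orthosymplectic case, begun by Molev and Molev–Ragoucy, was recently completed by Huang and Lu [HL].

For the queer Yangian, introduced in [N1], and its quantum loop analogue, the following is known.

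- Nazarov [N2] constructed a class of irreducible $\mathrm Y(\mathfrak q_n)$-modules from degenerate affine Sergeev algebras.
- Poletaeva and Serganova [PS, Theorem 5.14] classified the finite-dimensional irreducible $\mathrm Y(\mathfrak q_1)$-modules.
- Chang and Wang [CW] found a Drinfeld presentation of $\mathrm Y(\mathfrak q_n)$, and noted that the classification problem remained open.
- Chen and Guay [CG] defined $\mathrm U_q(\widehat{\mathfrak q}_n)$ and related a category of its modules to affine Hecke–Clifford superalgebras.
- Liu, Molev and Zhang [LMZ] constructed an evaluation homomorphism $\mathrm U_q(\widehat{\mathfrak q}_n)\to \mathrm U_q(\mathfrak q_n)$.

We solve the classification problem for both algebras. To our knowledge, the only case known before is $\mathrm Y(\mathfrak q_1)$.

### 1.2. Results

Modules are complex and $\mathbb Z_2$-graded. We treat two cases together.

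- **(Y)** $\mathcal Y_n=\mathrm Y(\mathfrak q_n)$, and $q=1$.
- **(U)** $\mathcal Y_n=\mathrm U_q(\widehat{\mathfrak q}_n)$, where $q\in\mathbb C^\times$ is not a root of unity and $\log q$ is fixed.

Put $\varepsilon=q-q^{-1}$, $\delta=q+q^{-1}$, $\tau=\varepsilon/\delta$ and $\mathbb K=\mathbb C((u^{-1}))$. We use the following notation.

| | (Y) | (U) |
|---|---|---|
| $\mathbb G$ | $\mathbb C$ | $\mathbb C/\{s:q^{2s}=1\}$ |
| $\nu(u)$ | $u^2$ | $u+u^{-1}$ |
| $y(t)$ | $t(t+1)$ | $\frac2\delta(qt+q^{-1}t^{-1})$ |
| $\bar t$ | $-t$ | $t^{-1}$ |
| $\langle s\rangle$ | $t+s$ | $q^st-q^{-s}$ |
| $w$ | $u$ | $(\delta ut/2)^{1/2}$ |
| $\Gamma_s$ | $1-s(s+1)u^{-2}$ | $1-y(q^{2s})u^{-1}+u^{-2}$ |
| $\theta_s$ | $1$ | $q^s-q^{-s}u^{-1}$ |
| admissible series | $f\in1+u^{-2}\mathbb C[[u^{-2}]]$ | $f\in\mathbb C[[u^{-1}]]$, $f(\infty)^4=1$ |

The equation $y(t)=\nu(u)$ has two roots $t_\pm\in\mathbb K$, with $t_+=\frac{\delta}{2q}u+O(1)$. Unless stated otherwise, $t=t_+$.

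Call $s\in\mathbb G$ *special* if $2s=0$. The series $\theta_s$ is used only for special $s$. In $\mathbb K^\times/\{\pm1\}$ put $[s]=\langle s\rangle/w$. Then
$$\Gamma_s=[s+1][-s],\qquad \theta_s^2=\Gamma_s\quad(s\text{ special}).$$
Let $\mathcal F$ be the subgroup generated by all $\Gamma_s$ and $\theta_s$. Put
$$\alpha_s=\frac{[s+1]}{[s]}\quad(s\text{ not special}),\qquad \alpha_s=\frac{\theta_s}{[s]}=\frac{[s+1]}{\theta_s}\quad(s\text{ special}).$$
Since $1$ has infinite order in $\mathbb G$, unique factorization in $\mathbb C[t]$ shows that the $\alpha_s$ are multiplicatively independent.

A finite multiset $\mathbf s$ in $\mathbb G$ is *reduced* if $\mathbf s\cap(-\mathbf s)=\emptyset$. Two modules are *similar* if they are isomorphic up to parity change and, in case (U), the sign twists of Section 2. Section 3 defines a $\mathcal Y_1$-module $V(\mathbf s,f)$ on an irreducible Clifford module.

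**Theorem 1.** *Up to similarity, the finite-dimensional irreducible $\mathcal Y_1$-modules are exactly the $V(\mathbf s,f)$, with $\mathbf s$ reduced and $f$ admissible. The similarity class determines $\mathbf s$ and $\pm f$.*

In case (Y) this is the theorem of [PS].

A finite-dimensional irreducible $\mathcal Y_n$-module is determined up to similarity by its *highest weight*, an $n$-tuple of such modules (Section 4). Call the tuples that occur *dominant*. For $V=V(\mathbf s,f)$ put
$$\mu^+(V)=f\prod_{s\in\mathbf s}[s],\qquad \mu^-(V)=f\prod_{s\in\mathbf s}[s+1].$$

**Theorem 2.** *The tuple $(V_1,\dots,V_n)$, with $V_i=V(\mathbf s_i,f_i)$, is dominant if and only if for each $i<n$ we have $f_i/f_{i+1}\in\mathcal F$ and*
$$\frac{\mu^+(V_i)}{\mu^-(V_{i+1})}=\prod_{x\in\mathbf p_i}\alpha_x \tag{1}$$
*for a finite multiset $\mathbf p_i$ in $\mathbb G$, which is then unique.*

For the Yangian this can be written with polynomials. Put $Q_i(t)=\prod_{s\in\mathbf s_i}(t+s)$ and $m_i=\deg Q_i$. Let $e_i\in\{0,1\}$ be the parity of $m_i+m_{i+1}$.

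**Corollary 3.** *For $\mathrm Y(\mathfrak q_n)$, the tuple is dominant if and only if there are monic polynomials $P_1,\dots,P_{n-1}$ with*
$$\frac{f_i(u)\,u^{-m_i}\,Q_i(t)}{f_{i+1}(u)\,u^{-m_{i+1}}\,Q_{i+1}(t+1)}=\Big(\frac{t+1}{u}\Big)^{e_i}\frac{P_i(t+1)}{P_i(t)},\qquad u^2=t(t+1).$$
*Up to parity change and the automorphisms $T(u)\mapsto f(u)T(u)$, the finite-dimensional irreducible modules correspond bijectively to the tuples of monic polynomials $(Q_1,\dots,Q_n;P_1,\dots,P_{n-1})$ such that*
$$\gcd\big(Q_i(t),Q_i(-t)\big)=1,\qquad t^{e_i}Q_i(t)Q_{i+1}(-t)P_i(t)P_i(-t)\in\mathbb C[t(t+1)].$$

### 1.3. Method

The idea of [LMZ] is that conjugation by the odd matrix $J$ supplies the missing half of the generator matrix. This gives their evaluation map $T(u)\mapsto L+JLJ\,u^{-1}$. We use this map to factor the rank-one $R$-matrix and to construct modules. We use the same conjugation in Lemma 12 to complete a half-current to a full current.

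The Clifford subspace in Section 3 is modelled on [PS], and the series $\chi$ there plays the role of the quantum Berezinian of [N3]. The block form of the Yangian relations is used in [CW]. The reduction to rank two follows the standard pattern; see [M].

## 2. The algebras

Let $\mathcal E=\operatorname{End}\mathbb C^{1|1}$, and put
$$E=E_{-1,1},\quad F=E_{1,-1},\quad J=F-E,\quad K=F+E,\quad \sigma=JK=FE-EF.$$
Thus $\mathcal E$ is the Clifford algebra on its odd part $\mathcal E_{\bar1}$. Tensor products are graded, and subscripts indicate tensor factors. The super permutation $p$ and its conjugate $p'$ are
$$p=\tfrac12(J_1-J_2)(K_1-K_2),\qquad p'=J_2pJ_2^{-1}=\tfrac12(J_1+J_2)(K_1-K_2).$$
Define $r=r(u,v)$ by
$$\text{(Y)}\quad r=1-\frac{p}{u-v}-\frac{p'}{u+v},\qquad\quad \text{(U)}\quad r=q^{\sigma_1}-\varepsilon K_2E_1+\frac{\varepsilon v\,p}{u-v}+\frac{\varepsilon\,p'}{uv-1}.$$

Identify $\operatorname{End}\mathbb C^{n|n}$ with $\mathrm{Mat}_n\otimes\mathcal E$. Let $\mathsf P$ be the flip of $\mathbb C^n\otimes\mathbb C^n$, and set
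$$\mathsf U=\sum_{a\ne b}\big(q^{\operatorname{sgn}(b-a)}e_{aa}\otimes e_{bb}-e_{ab}\otimes e_{ba}\big),\qquad R(u,v)=\mathsf P\,(r-\mathsf U).$$
Note that $\mathsf U^2=\delta\mathsf U$. Comparing blocks shows that $R$ is Nazarov's $R$-matrix [N2] in case (Y). In case (U) it is the Jones–Nazarov matrix $S_{21}(v,u)$ of [JN, LMZ]. Both satisfy the Yang–Baxter equation.

The algebra $\mathcal Y_n$ is generated by the coefficients of an even matrix $T(u)=\sum_{m\ge0}T^{(m)}u^{-m}$, subject to
$$R(u,v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u,v)\tag{2}$$
and the following conditions.

- (Y) $T^{(0)}=1$ and $T_{ij}(-u)=T_{-i,-j}(u)$.
- (U) $L=T^{(0)}$ is upper triangular for the order $-n<\dots<-1<1<\dots<n$, and $L_{-i,-i}=L_{ii}^{-1}$.

On a tensor product of modules, $T(u)$ acts by the product of the two matrices.

Write $T=\sum e_{ij}\otimes T^{ij}$, with blocks $T^{ij}(u)\in\mathcal E\otimes\mathcal Y_n[[u^{-1}]]$. Put $r^{ab}=r-q^{\operatorname{sgn}(a-b)}$. Then (2) reads
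$$T_1^{ij}(u)T_2^{ab}(v)+r^{ia}\,T_1^{aj}(u)T_2^{ib}(v)=T_2^{ab}(v)T_1^{ij}(u)+T_2^{aj}(v)T_1^{ib}(u)\,r^{bj}.\tag{3}$$
Hence $T^{ii}$ satisfies the relations of $\mathcal Y_1$, and the blocks with indices in $\{i,i+1\}$ satisfy those of $\mathcal Y_2$.

We use three kinds of modules.

**One-dimensional modules.** For admissible $f$ with $\zeta=f(\infty)$, the module $\mathbb C_f$ is given by $T^{ij}=\delta_{ij}\,\zeta^{-1}f(u)\,\zeta^\sigma$. In case (U), (3) also allows $T^{ij}=\pm\delta_{ij}$ with independent signs. Tensoring with these modules gives the *sign twists*.

**Vector modules.** These are given by $T(u)=R(u,z)$, with $z\in\mathbb C$, and $z\neq0$ in case (U).

**Evaluation modules.** In case (Y) there is a homomorphism to $\mathrm U(\mathfrak q_n)$ given by $T_{ij}(u)\mapsto\delta_{ij}-(-1)^{\bar\jmath}(E_{ji}+E_{-j,-i})u^{-1}$ [N2]. In case (U), $T(u)\mapsto L+JLJ\,u^{-1}$ is a homomorphism to $\mathrm U_q(\mathfrak q_n)$ [LMZ, Theorem 2.1]. Here Olshanski's algebra $\mathrm U_q(\mathfrak q_n)$ [O] is generated by a matrix $L$ as above, subject to (2) with $R(\infty,v)$ in place of $R(u,v)$.

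On a weight space of an evaluation module, each diagonal block acts by an operator $\mathsf L_s(\xi)$, where $s\in\mathbb C$, $\xi$ is odd, and
$$\begin{aligned}\text{(Y)}\quad&\mathsf L_s(\xi)=1-u^{-1}J(sK-\xi),&&\xi^2=s,\\ \text{(U)}\quad&\mathsf L_s(\xi)=q^{s\sigma}+\xi E-u^{-1}(q^{-s\sigma}+\xi F),&&\xi^2=\tau(q^{2s}-q^{-2s}).\end{aligned}\tag{4}$$

## 3. Rank one

For a list $\mathbf s=(s_1,\dots,s_m)$ of complex numbers, let $C(\mathbf s)$ be the Clifford algebra on anticommuting generators $\xi_j$ with squares as in (4). The formula
$$T(u)\mapsto\mathsf L_{s_1}(\xi_1)\cdots\mathsf L_{s_m}(\xi_m)\tag{5}$$
defines a homomorphism $\mathcal Y_1\to C(\mathbf s)$. Let $A(\mathbf s)$ be the irreducible $C(\mathbf s)$-module, unique up to parity, viewed as a $\mathcal Y_1$-module. Up to similarity it depends only on the images of the $s_j$ in $\mathbb G$. For reduced $\mathbf s$, set $V(\mathbf s,f)=A(\mathbf s)\otimes\mathbb C_f$.

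Write $M\approx M'$ if the two modules have the same set of composition factors up to similarity. Every nonzero finite-dimensional $C(\mathbf s)$-module is $\approx A(\mathbf s)$. In particular, $A(\mathbf s)\otimes A(\mathbf s')\approx A(\mathbf s,\mathbf s')$.

For $t=t_\pm$ define $\gamma_\pm$ and $\omega$ by
$$\text{(Y)}\ \ \gamma=uJ-tK,\ \ \omega=2t;\qquad\quad\text{(U)}\ \ \gamma=uE+u^{-1}F-tK,\ \ \omega=1-t^2.$$
The elements $\gamma_+,\gamma_-$ form a basis of $\mathcal E_{\bar1}\otimes\mathbb K$. Put $\chi_s=\langle s\rangle/\langle-s\rangle$.

**Lemma 4.**

(a) *For $t=t_\pm$, $\ \mathsf L_s(\xi)\,\gamma\,\mathsf L_s(\xi)^{-1}=\chi_s\gamma+\dfrac{\omega}{\langle-s\rangle}\,\xi$.*

(b) *If $s$ is special, then $A(s)\approx\mathbb C_{\theta_s}$. Otherwise $A(s,-s)\approx\mathbb C_{\Gamma_s}\oplus\mathbb C_{\Gamma_{-s}}$.*

(c) *Suppose $\nu(z)=y(c)$ in case (Y), or $\nu(z)=y(q^{2c})$ in case (U). Then $\Gamma_c\,r(u,z)=\mathsf L_{c+1}(\xi)\mathsf L_{-c}(\eta)$ for some anticommuting $\xi,\eta\in1\otimes\mathcal E_{\bar1}$ with squares as in (4).*

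*Proof.* (a) Multiply on the right by $u\mathsf L_s$. In case (Y), both sides become $(u^2+st)J-u(t+s)K+u\xi+t\sigma\xi$.

In case (U), put $a_\pm=q^{\pm s}-q^{\mp s}u^{-1}$ and $b=\omega/\langle-s\rangle$. The coefficients of $E,F,\xi EF,\xi FE$ give the equations
$$(u-t)(a_--\chi_sa_+)=b\xi^2,\qquad(1-tu)(\chi_sa_--a_+)=b\xi^2,$$
$$1-tu-\chi_s(u-t)=uba_-,\qquad\chi_s(1-tu)-(u-t)=uba_+.$$
The last two hold identically. The first two follow from $(u-t)(1-tu)=\tau u(1-t^2)$, which is the equation $y(t)=\nu(u)$.

(b) For special $s$, the generator $\xi$ acts by zero, and the claim follows from (4). For the rest we expand $\mathsf L_s(\xi)\mathsf L_{s'}(\eta)$. In case (Y) it equals
$$1-u^{-1}J\big((s+s')K-\xi-\eta\big)+u^{-2}(sK-\xi)(s'K-\eta).$$
In case (U), with $k=q^s$ and $l=q^{s'}$, it equals
$$(kl)^\sigma+u^{-2}(kl)^{-\sigma}+(l\xi+k^{-1}\eta)(E+u^{-2}F)-u^{-1}\Big(\frac kl+\frac lk-\xi\eta+(l^{-1}\xi+k\eta)K\Big).$$
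Let $s'=-s$ be non-special. The Clifford module has dimension $1|1$. On it $\xi+\eta$ is nonzero with square zero, and $\xi\eta$ has eigenvalues $\pm\xi^2$. So $\ker(\xi+\eta)$ is a submodule, and the formulas give the two factors $\Gamma_{\pm s}$.

(c) In case (Y), take $\xi=(c+1)K_2-zJ_2$ and $\eta=zJ_2-cK_2$. Both sides then equal $u^{-2}\big(u^2-z^2-(uJ_1-zJ_2)(K_1-K_2)\big)$.

In case (U), put $k=q^{c+1}$, $l=q^{-c}$ and $K'=zE_2+z^{-1}F_2$. Take $\xi=k^{-1}K'-kK_2$ and $\eta=l^{-1}K_2-lK'$. We have $K_2K'=z^{\sigma_2}$ and $z+z^{-1}=\frac2\delta(\frac kl+\frac lk)$. These give the required squares, and $\xi\eta=-\eta\xi=\frac\varepsilon2(z-z^{-1})\sigma_2$. Both sides equal
$$q^{\sigma_1}+u^{-2}q^{-\sigma_1}-\varepsilon K_2(E_1+u^{-2}F_1)-u^{-1}\Big(\tfrac\delta2(z+z^{-1})-\xi\eta-\varepsilon K'K_1\Big).\qquad\square$$

### Proof of Theorem 1

**Step 1: $A(\mathbf s)$ is irreducible for reduced $\mathbf s$.** By Lemma 4(a), the matrix (5) satisfies
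$$T\gamma T^{-1}=\Big(\prod_j\chi_{s_j}\Big)\gamma+\sum_jg_j\xi_j,\qquad g_j=\frac{\omega}{\langle-s_j\rangle}\prod_{i>j}\chi_{s_i}.$$
At the zero of $\langle-s_j\rangle$, the function $g_j$ has a pole of higher order than any $g_i$ with $i>j$. So the $g_j$ are linearly independent. The coefficients of $\sum g_j\xi_j$ therefore span all the $\xi_j$, and $\mathcal Y_1\to C(\mathbf s)$ is surjective.

**Step 2: conjugation in an arbitrary irreducible module.** Let $M$ be finite-dimensional and irreducible. We work over $\mathbb K((v^{-1}))$. By Lemma 4(a) and (c), applied over an algebraic closure, for $a=\pm$ we have
$$r\,\gamma_a\,r^{-1}=\rho_a\gamma_a+\beta_a,\qquad \rho_a=\frac{\nu(u)-\nu(v)}{y(\bar t_a)-\nu(v)}.$$
Here $\gamma_a$ lies in the first tensor factor and $\beta_a$ is an odd element of the second. The elements $\nu(u)$, $y(\bar t_+)$, $y(\bar t_-)$ are distinct, so none of $\rho_+$, $\rho_-$, $\rho_+/\rho_-$ is a root of unity.

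We use the following observation. Suppose a homogeneous $Z\in\operatorname{End}M\otimes\mathbb K$ satisfies $T(v)ZT(v)^{-1}=\rho Z$, where $\rho$ is not a root of unity. Then $Z=0$. Indeed, $\ker Z$ is a submodule of the irreducible module $M\otimes\mathbb K$, and taking determinants shows that $Z$ is not invertible.

Write
$$\Theta=T_1(u)\gamma_aT_1(u)^{-1}=\psi_a+\gamma_aX+\gamma_{-a}X'+\gamma_+\gamma_-Z,$$
with coefficients in $\operatorname{End}M\otimes\mathbb K$. Conjugating $\gamma_a$ by both sides of (2) gives
$$r\,\Theta\,r^{-1}=T_2(v)(\rho_a\Theta+\beta_a)T_2(v)^{-1}.$$
Compare in turn the coefficients of $\gamma_+\gamma_-$, $\gamma_{-a}$, $\gamma_a$ and $1$ in the first factor. By the observation, the first two give $Z=0$ and $X'=0$. The third shows that the even operator $X$ commutes with $T(v)$, so it is a scalar $\chi^a\in\mathbb K$. Together with the fourth, this gives
$$T(u)\gamma_aT(u)^{-1}=\chi^a\gamma_a+\psi_a,\tag{6}$$
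$$\psi_a(u)+\chi^a(u)\beta_a=T_2(v)\big(\rho_a\psi_a(u)+\beta_a\big)T_2(v)^{-1}.\tag{7}$$

**Step 3: anticommutators.** Write (6) for $\gamma_b(v)$ in the second factor and take its anticommutator with (7). The result is
$$[\psi_a(u),\psi_b(v)]=\big(1-\chi^a(u)\chi^b(v)\big)\kappa,\qquad\kappa=[\beta_a,\gamma_b(v)].\tag{8}$$
The scalar $\kappa$ does not depend on $M$, so we may compute it from $M=A(s)$. With $t=t_a(u)$ and $t'=t_b(v)$,
$$\text{(Y)}\quad\kappa=-\frac{4tt'}{t+t'},\qquad\quad\text{(U)}\quad\kappa=\frac{2\tau(1-t^2)(1-t'^2)}{1-tt'}.$$

**Step 4: rationality.** Take $a=+$ and divide (8) by $\kappa$. Since $\dim M<\infty$, this is an identity in $\mathbb K\otimes_{\mathbb C}\mathbb C((v^{-1}))$. Apply to the first factor a $\mathbb C(t)$-linear map $\ell:\mathbb K\to\mathbb C(t)$ with $\ell(1)=1$. Then substitute $t=\bar{t'}$, which kills $\kappa^{-1}$. We obtain
$$\ell(\chi^+)(\bar{t'})\,\chi^b(v)=1\qquad(b=\pm).$$
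Hence $\chi^\pm=\chi(t_\pm)$ for a single rational function $\chi$, and $\chi(t)\chi(\bar t)=1$.

The series $u^{-1}\gamma_\pm$ are power series in $u^{-1}$ with nonzero constant terms. So (6) gives $\chi^\pm\in\mathbb C[[u^{-1}]]$. In case (Y) it also gives $\chi(\infty)=1$. In case (U), $\chi$ is regular at $0$ and $\infty$, hence nonzero there.

The involution $t\mapsto\bar t$ exchanges the zeros and poles of $\chi$. Therefore $\chi=\pm\prod_{s\in\mathbf s}\chi_s$ for a unique reduced $\mathbf s$. The minus sign occurs only in case (U), and tensoring with $\mathbb C_{\sqrt{-1}}$ removes it. Assume the sign is plus.

**Step 5: reconstruction.** Let $\Psi\subset\operatorname{End}M$ be the span of the coefficients of $\psi_\pm$. By (8), the anticommutator is a scalar symmetric form on $\Psi$.

By (6) and (7), conjugation by $T(v)$ preserves $(\Psi\oplus\mathcal E_{\bar1})((v^{-1}))$. It therefore preserves $\Psi_0((v^{-1}))$, where $\Psi_0\subset\Psi$ is the radical of the form. So the common kernel of $\Psi_0$ in $M$ is a submodule. It is nonzero, because the elements of $\Psi_0$ anticommute and square to zero. Hence $\Psi_0=0$.

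By (8), the Gram matrix of the coefficients of $\psi_\pm$ is the same for $M$ and $A(\mathbf s)$. Both forms are nondegenerate, so matching coefficients defines an isometry $\operatorname{span}(\xi_j)\to\Psi$. Thus $M$ becomes a $C(\mathbf s)$-module. Let $T^0(u)$ be the matrix (5) acting on it.

By (6) and (7), $T$ and $T^0$ induce the same conjugation on $\mathcal E_{\bar1}$ and on $\Psi$. So $T(u)=T^0(u)f(u)$, where $f(u)$ has even coefficients in $\operatorname{End}M$ that commute with $\Psi$. Relation (2) for $T$ and $T^0$ gives $f(u)f(v)=f(v)f(u)$. Then $f(u)$ commutes with $T(v)$, so it is scalar. The remaining defining relations make it admissible. Hence $M$ is similar to $V(\mathbf s,f)$.

**Step 6: uniqueness.** The function $\chi$ of $V(\mathbf s,f)$ determines the multiset $\mathbf s$ and $f(\infty)^2$. The ordinary determinant of (5) on $\mathbb C^{1|1}\otimes A(\mathbf s)$ does not depend on the order of the factors. So $\det T(u)$ determines a positive power of $f/f(\infty)$, and hence $f/f(\infty)$. Together with Step 5, this also shows that the similarity class of $V(\mathbf s,f)$ does not depend on the order of $\mathbf s$. $\square$

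**Lemma 5.** *Let $\mathbf a$ be any list. The composition factors $W$ of $A(\mathbf a)\otimes\mathbb C_f$ are exactly the modules obtained as follows.*

- *Delete each special entry $x$, and multiply $f$ by $\theta_x$.*
- *Delete pairs $\{x,-x\}$ until the list is reduced. For each pair, multiply $f$ by $\Gamma_x$ or by $\Gamma_{-x}$, chosen freely.*

*Moreover,*
$$\mu^+(W)=\pi^+f\prod_{a\in\mathbf a}[a],\qquad\mu^-(W)=(\pi^-)^{-1}f\prod_{a\in\mathbf a}[a+1].$$
*Each factor $\theta_x$ contributes $\alpha_x$ to both $\pi^+$ and $\pi^-$. Each factor $\Gamma_x$ contributes $\alpha_x$ to $\pi^+$ and $\alpha_{-x}$ to $\pi^-$.*

*Proof.* We have $\mathbb C_f\otimes M\cong M\otimes\mathbb C_f$, by the identity map or by the parity operator of $M$. With Theorem 1 and Lemma 4(b), this gives $A(s,s')\approx A(s',s)$ for all $s,s'$. So we may reorder $\mathbf a$ and apply Lemma 4(b). The formulas follow from $\Gamma_x=[x+1][-x]$ and the definition of $\alpha_x$. $\square$

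## 4. Highest weights

In case (U), put $k_i=L_{ii}$, $\mathsf e_i=-\varepsilon^{-1}L_{-i-1,-i}$ and $\mathsf f_i=\varepsilon^{-1}L_{i,i+1}$. A vector has weight $(s_1,\dots,s_n)$ if each $k_i$ acts on it by $q^{s_i}$.

In case (Y), put $k_i=1$, $\mathsf e_i=-T^{(1)}_{i+1,i}$ and $\mathsf f_i=-T^{(1)}_{i,i+1}$. Weights are the joint eigenvalues of the elements $-T^{(1)}_{ii}$.

In (3), take the coefficient of $u^0$ in case (U), or of $u^{-1}$ in case (Y), and then the $(1,1)$ entry in the first factor. For $j=i$ this shows that $T^{ab}$ has weight $\epsilon_b-\epsilon_a$. For $j=i+1$ it gives
$$q^{\delta_{ai}}\,\mathsf f_iT^{ab}+\delta_{a,i+1}k_{i+1}T^{ib}=q^{\delta_{b,i+1}}\,T^{ab}\mathsf f_i+\delta_{bi}T^{a,i+1}k_i.\tag{9}$$
In particular, $\mathsf e_i,\mathsf f_i$ are Chevalley generators of $\mathfrak{sl}_2$, or of $\mathrm U_q(\mathfrak{sl}_2)$ with Cartan element $k_ik_{i+1}^{-1}$.

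Let $\mathcal S_{ij}$ be the span of the coefficients of the entries of $T^{ij}$. Give its elements *height* $i-j$. Elements of positive height are *raising operators*.

**Lemma 6.** *$\mathcal Y_n$ is spanned by products of generators whose heights weakly increase from left to right.*

*Proof.* Expand (3) in $u^{-1}$. This, and the same relation with the two blocks exchanged, gives the following inclusion for supercommutators:
$$[\mathcal S_{ij},\mathcal S_{ab}]\subset\mathcal S_{aj}\mathcal S_{ib}\cap\mathcal S_{ib}\mathcal S_{aj}.\tag{10}$$
So a product of two generators of heights $h>h'$ is a sum of products of heights $g\le g'$ with $g+g'=h+h'$. Then $g<h$, and the sequence of heights of a word decreases lexicographically. There are finitely many such sequences of each length. $\square$

Let $Q_+$ be the monoid generated by the $\epsilon_i-\epsilon_{i+1}$. Say that $M$ has *top* $M_\lambda$ if $M=\bigoplus_{\beta\in Q_+}M_{\lambda-\beta}$ and $0<\dim M_\lambda<\infty$. A finite-dimensional irreducible module is the sum of its weight spaces. By Lemma 6, any maximal weight gives it a top.

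By (10), different diagonal blocks supercommute on the top, so the top is a $\mathcal Y_1^{\otimes n}$-module. Up to parity, the finite-dimensional irreducible $\mathcal Y_1^{\otimes n}$-modules are labelled by tuples $(V_1,\dots,V_n)$. Such a tuple labels the unique composition factor of the outer tensor product $V_1\boxtimes\dots\boxtimes V_n$.

**Lemma 7.**

(a) *An irreducible module with a top has an irreducible top and is determined by it. The label of the top is its* highest weight.

(b) *Every composition factor of the top of $M$ is the top of an irreducible subquotient of $M$.*

(c) *The top of a tensor product is the tensor product of the tops. Hence, if $(V_i)$ and $(V_i')$ are dominant and each $W_i$ is a composition factor of $V_i\otimes V_i'$, then $(W_i)$ is dominant.*

*Proof.* By Lemma 6, $(\mathcal Y_nN)_\lambda=N$ for every $\mathcal Y_1^{\otimes n}$-submodule $N\subset M_\lambda$. This gives the first claim of (a). If two irreducible modules have isomorphic tops, the graph of an isomorphism generates a proper submodule of their direct sum. That submodule projects isomorphically onto each of them.

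For (b), let $N/N'$ be the composition factor. Divide $\mathcal Y_nN/\mathcal Y_nN'$ by its largest submodule with zero $\lambda$-weight space.

For (c), each term with $a\ne i$ in $\sum_aT^{ia}T'^{ai}$ contains a raising operator, so it vanishes on the top. $\square$

**Lemma 8.** *For all $s_1,\dots,s_n\in\mathbb C$ there is an evaluation module with finite-dimensional weight spaces whose top is $\approx A(s_1)\boxtimes\dots\boxtimes A(s_n)$.*

*Proof.* By (4), we only need a module with finite-dimensional weight spaces and a top of weight $(s_1,\dots,s_n)$. In case (Y), take a Verma module.

In case (U), let $\mathbf q$ be an indeterminate. Over $\mathbb C(\mathbf q)$ there is a triangular decomposition $\mathrm U_{\mathbf q}(\mathfrak q_n)\cong U^-\otimes U^0\otimes U^+$ [GJKK, Section 2]. Here $U^0$ is generated by a central Laurent polynomial ring in the $k_i$ and by the Clifford generators $L_{-i,i}$. Induce from a nonzero finite-dimensional $U^0$-module on which $k_i=q^{s_i}$.

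Let $\mathcal A$ be the localization of $\mathbb C[\mathbf q]$ at $\mathbf q=q$. Let $\mathcal M$ be the $\mathcal A$-span of all words in the $L_{ij}$ applied to a nonzero homogeneous top vector. Lemma 6 and the Clifford relations hold over $\mathcal A$, so the weight spaces of $\mathcal M$ are finitely generated. By Nakayama's lemma, $\mathcal M/(\mathbf q-q)\mathcal M$ has a nonzero top. $\square$

## 5. Three families in rank two

**Proposition 9.** *For each $c\in\mathbb C$ there are finite-dimensional $\mathcal Y_2$-modules whose tops are, up to $\approx$,*

1. $\big(A(c+1,-c)\otimes\mathbb C_{1/\Gamma_c}\big)\boxtimes\mathbb C_1$,
2. $A(c+1)\boxtimes A(c)$,
3. $\mathbb C_1\boxtimes\big(A(c,-c-1)\otimes\mathbb C_{1/\Gamma_c}\big)$.

*Proof.* **Family 1.** On the top of the vector module, $T^{11}=r(u,z)$ and $T^{22}=1$. Apply Lemma 4(c).

**Family 3.** Let $*$ be the super anti-automorphism of $\mathrm{Mat}_n\otimes\mathcal E$ that transposes $\mathrm{Mat}_n$ and multiplies $\mathcal E_{\bar1}$ by $\sqrt{-1}$. Then $\sigma^*=-\sigma$.

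In the Clifford algebra $\mathcal E\otimes\mathcal E$, the element $r$ is $\delta/2$ plus a bivector. So $r^{*\otimes*}$ is its reversal $\delta-r$. Each $\mathsf L_s$ is a scalar plus a bivector in three generators, so its product with its reversal is a scalar. By Lemma 4(c), $(\delta-r)r$ is a nonzero scalar. Hence
$$R^{*\otimes*}R=(\delta-r-\mathsf U)(r-\mathsf U)=(\delta-r)r$$
is a nonzero scalar too. Applying $*\otimes*$ to (2) now shows that $T^*$ satisfies (2). It also satisfies the other defining conditions.

Twist the vector module by $T\mapsto T^*$. The new top is the old lowest weight space, on which $T^{11}=1$ and $T^{22}=r(u,z)$ before twisting. Now use Lemma 4(c) and $\mathsf L_s(\xi)^*=\mathsf L_{-s}(\sqrt{-1}\,\xi)$.

**Family 2.** In case (Y), the irreducible $\mathfrak q_2$-module of highest weight $(a,b)$ is finite-dimensional whenever $a-b\in\mathbb Z_{>0}$ ([P]; see [GJKK, Section 1]). Take $(a,b)=(c+1,c)$.

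In case (U), put $k=q^{c+1}$ and $l=q^c$. Let $\xi,\eta$ generate $C(c+1,c)$, and put $X=k^\sigma+\xi E$ and $Y=l^\sigma+\eta E$. We claim that
$$L=\mathsf P(X-Y\mathsf U)$$
defines a $\mathrm U_q(\mathfrak q_2)$-module on $\mathbb C^2\otimes C(c+1,c)$. Its blocks are
$$L^{11}=e_{11}X+e_{22}Y,\quad L^{22}=e_{11}Y+e_{22}X,\quad L^{12}=e_{21}(X-q^{-1}Y),\quad L^{21}=e_{12}(X-qY).$$
So $L$ satisfies the triangularity and diagonal conditions, and the top is as required.

It remains to check the quadratic relation. Here $r=q^{\sigma_1}-\varepsilon K_2E_1$. On $(\mathbb C^2)^{\otimes3}$ put $U=\mathsf U_{12}$ and $U'=\mathsf U_{23}$. They satisfy the Temperley–Lieb relations $UU'U=U$ and $U'UU'=U'$. After moving the flips to the left, the relation becomes
$$(r-U')(X_1-Y_1U)(X_2-Y_2U')=(X_2-Y_2U)(X_1-Y_1U')(r-U).$$
The coefficients of $1$ and $UU'$ agree by the rank-one relations for $X$ and $Y$. Those of $U'U$ agree because $Y_1X_2=X_2Y_1$. The coefficients of $U$ and $U'$ require
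$$rY_1X_2-X_1Y_2r=X_2X_1+Y_2Y_1-\delta X_1Y_2,$$
$$Y_1X_2r-rX_1Y_2=X_1X_2+Y_1Y_2-\delta X_1Y_2.$$
All terms are triangular in the first factor, and the diagonal entries agree because $k=ql$. The coefficients of $E_1$ give
$$\varepsilon(k^{-1}YK-lKX)=X(\xi-q^{-1}\eta)+Y(\eta-q^{-1}\xi),$$
$$\varepsilon(kKY-l^{-1}XK)=(\xi-q\eta)X+(\eta-q\xi)Y.$$
Put $b=\xi^2+\eta^2=\varepsilon(kl-k^{-1}l^{-1})$. Both sides of the first equation equal $\varepsilon(l\xi FE+k^{-1}\eta EF)-bE$. Both sides of the second equal $bE-\varepsilon(k\eta FE+l^{-1}\xi EF)$. Finally, pull back along the evaluation map. $\square$

Each of the three tops has the form $(A(\mathbf a)\otimes\mathbb C_g)\boxtimes(A(\mathbf b)\otimes\mathbb C_h)$ with
$$g\prod_{a\in\mathbf a}[a]=h\prod_{b\in\mathbf b}[b+1].\tag{11}$$

## 6. Necessity

Suppose $M$ is finite-dimensional and irreducible, with top $M_\lambda$ and highest weight $(V_1,\dots,V_n)$. The space $\bigoplus_jM_{\lambda-j(\epsilon_i-\epsilon_{i+1})}$ is a $\mathcal Y_2$-module. By Lemma 7(b), $(V_i,V_{i+1})$ is dominant. So we may take $n=2$.

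Put $M_j=M_{\lambda-j(\epsilon_1-\epsilon_2)}$, $B=T^{12}$ and $D=T^{22}$. Regard each $M_j$ as a $\mathcal Y_1$-module through $D$. Then $M_0\approx V_2$. We first prove a weaker condition than (1).

**Proposition 10.** *If $(V_1,V_2)$ is dominant, then $f_1/f_2\in\mathcal F$, and $\mu^+(V_1)/\mu^+(V_2)$ is a product of elements $\alpha_x$.*

The proof uses two lemmas. By $\mathfrak{sl}_2$-theory there is $d\ge0$ such that $\mathsf f^d$ is injective on $M_0$, $\mathsf f^{d+1}M_0=0$, and $k_1k_2^{-1}=\pm q^d$ on $M_0$. Here $\mathsf f=\mathsf f_1$.

**Lemma 11.** *Up to similarity, $V_1$ is a composition factor of $M_d$.*

*Proof.* Relation (9) says $ZT=TZ'$, where
$$Z=\begin{pmatrix}q\mathsf f&0\\k_2&\mathsf f\end{pmatrix},\qquad Z'=\begin{pmatrix}\mathsf f&0\\k_1&q\mathsf f\end{pmatrix}.$$
Put $b=\sum_{j=0}^dq^{d-2j}\neq0$. The $(2,1)$ entries of $Z^{d+1}$ and $Z'^{\,d+1}$ are $bq^d\mathsf f^dk_2$ and $b\,\mathsf f^dk_1$. Apply the $(2,1)$ entry of $Z^{d+1}T=TZ'^{\,d+1}$ to $M_0$. This gives $\mathsf f^d\,T^{11}(u)=\pm D(u)\,\mathsf f^d$ on $M_0$. $\square$

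**Lemma 12.** *Every composition factor of $M_{j+1}$ is, up to similarity, a composition factor of $A(c+1,-c)\otimes\mathbb C_{1/\Gamma_c}\otimes M_j$ for some $c$.*

*Proof.* Put $G(v)=B(v)D(v)^{-1}$. By (3),
$$D_1(u)B_2(v)+(r-q)B_1(u)D_2(v)=B_2(v)D_1(u)\,r,\qquad rD_1(u)D_2(v)=D_2(v)D_1(u)\,r.$$
Multiplying the first relation on the right by $D_2(v)^{-1}$ gives
$$D_1(u)G_2(v)-G_2(v)\,r\,D_1(u)=-(r-q)B_1(u).\tag{12}$$
Expand in $u^{-1}$. The coefficients of $r$ lie over $\mathcal O=\mathbb C[v]$ in case (Y), and over $\mathcal O=\mathbb C[v^{\pm1}]$ in case (U).

In case (Y), put $\widehat G=G$. In case (U), put
$$\widehat G(v)=G(v)-J\,G(v^{-1})J^{-1}.$$
Since $J_2\,r(u,v^{-1})J_2^{-1}=r(u,v)$, the series $\widehat G$ then satisfies (12) with right side zero.

In both cases, the entries of the coefficients of $\widehat G$ and of $G$ span the same space. Only the constant term in case (U) needs checking. By triangularity, $G(\infty)$ involves only $E_{11}$ and $E$, whereas its conjugate involves only $E_{-1,-1}$ and $F$.

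Let $\mathcal Y_1$ act on $\mathcal N=\mathcal O\otimes\mathbb C^{1|1}\otimes M_j$ by $r(u,v)D_1(u)$. Define
$$\Phi:\mathcal N\to\mathbb C^{1|1}\otimes M_{j+1},\qquad\Phi(x)=\text{coefficient of }v^{-1}\text{ in }\widehat G(v)x(v).$$
By (12), $\Phi$ is a homomorphism, where $\mathcal Y_1$ acts on the target through $M_{j+1}$ only. In case (Y) this uses that the right side of (12) is polynomial in $v$.

By Lemma 6, $M_{j+1}=\mathcal S_{12}M_j$. Since $B=GD$, the two components of $\operatorname{im}\Phi$ together span $M_{j+1}$. So every composition factor of $M_{j+1}$ occurs in $\operatorname{im}\Phi$, up to parity.

There is an even $h\in\mathcal Y_1$ that acts on $\mathcal N$ as $vH+O(1)$ for $v\to\infty$, with $H$ invertible.

- In case (Y), take $h=T_{11}^{(2)}$, which gives $H=-\sigma_2$.
- In case (U), take $h=\operatorname{str}T^{(1)}$, which gives $H=\varepsilon\operatorname{str}_1\big(pD_1(\infty)\big)=\varepsilon D_2(\infty)$.

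Choose a nonzero polynomial $\varphi$ such that $\varphi(h)$ kills the target of $\Phi$. Then $g=\det_{\mathcal O}\varphi(h)$ is nonzero, and $g\mathcal N\subset\varphi(h)\mathcal N\subset\ker\Phi$. The module $\mathcal N/g\mathcal N$ has a finite filtration with quotients $\mathcal N/(v-z)\mathcal N$. Lemma 4(c) identifies their composition factors. $\square$

*Proof of Proposition 10.* By Lemmas 11 and 12, $V_1$ is a composition factor of
$$\bigotimes_{j=1}^d\big(A(c_j+1,-c_j)\otimes\mathbb C_{1/\Gamma_{c_j}}\big)\otimes V_2$$
for some $c_1,\dots,c_d$. Apply Lemma 5 and $[c+1][-c]=\Gamma_c$. $\square$

**Proof of (1).** Put $\pi(V_1,V_2)=\mu^+(V_1)/\mu^-(V_2)$. We have $\mu^-(V_2)=\mu^+(V_2)\prod_{b\in\mathbf s_2}\alpha_b$. So Proposition 10 gives the following for every dominant pair:

> $(*)$ $\pi(V_1,V_2)$ is a Laurent monomial in the $\alpha_x$, and the exponent of $\alpha_b$ is nonnegative if $b\notin\mathbf s_2$.

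Now let $b$ occur in $\mathbf s_2$ with multiplicity $m>0$. Then $b$ is not special. Tensor with $m$ copies of family 2 for $c=-b$. By Lemma 7, the pair $(W_1,W_2)$ is dominant for any composition factors
$$W_1\ \text{ of }\ V_1\otimes A(1-b)^{\otimes m},\qquad W_2\ \text{ of }\ V_2\otimes A(-b)^{\otimes m}.$$
By Lemma 5 and (11),
$$\pi(W_1,W_2)=\pi(V_1,V_2)\,\pi^+\pi^-,$$
where $\pi^+$ comes from $W_1$ and $\pi^-$ from $W_2$. Each deleted pair $\{x,-x\}$ contributes $\alpha_x$ or $\alpha_{-x}$, as we choose. Since $b\ne-b$, we can arrange that $\alpha_b$ does not occur in $\pi^+\pi^-$.

The multiset of $W_2$ does not contain $b$. So $(*)$, applied to $(W_1,W_2)$, shows that the exponent of $\alpha_b$ in $\pi(V_1,V_2)$ is nonnegative. This proves necessity in Theorem 2. $\square$

## 7. Sufficiency

### 7.1. A pairing condition

For a multiset $\mathbf p$, form $\widehat{\mathbf p}$ by keeping each special entry and replacing each other entry $x$ by the two entries $x,-x$.

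**Lemma 13.** *Assume (1). Then $f_i/f_{i+1}\in\mathcal F$ if and only if the multiset*
$$\mathbf x=\mathbf s_i\sqcup\widehat{\mathbf p}_i\sqcup(-\mathbf s_{i+1})$$
*splits into pairs of the form $\{c+1,-c\}$.*

*Proof.* Modulo $\mathcal F$ we have $[s+1]\equiv[-s]^{-1}$. So (1) gives $f_{i+1}/f_i\equiv\prod_{x\in\mathbf x}[x]$. This proves the "if" part.

For the converse, first note that $u\notin\mathbb C(t)$. In case (Y), $t(t+1)$ is not a square. In case (U), $y(t)^2-4$ has a simple zero at $t=1$. The conjugate of $u$ over $\mathbb C(t)$ is $-u$ or $u^{-1}$ respectively. Hence
$$u^N\in\mathbb C(t)\ \Longrightarrow\ N\text{ is even in case (Y), and }N=0\text{ in case (U)}.\tag{13}$$

Now write
$$\prod_{x\in\mathbf x}[x]=\prod_c\Gamma_c^{n_c}\prod_{s\in S}\theta_s.$$
Here $c$ runs over $\mathbb G$ modulo $c\sim-1-c$, and $S$ is a set of special elements, empty in case (Y). Let $N=|\mathbf x|-2\sum n_c-|S|$.

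In case (U), squaring and (13) give $N=0$. In case (Y), $N$ is even by (13), and since $\Gamma_0=1$ we can change $n_0$ to make $N=0$. Thus
$$\prod_{x\in\mathbf x}\langle x\rangle^2=\pm\prod_c\big(\langle c+1\rangle\langle-c\rangle\big)^{2n_c}\prod_{s\in S}\langle s\rangle\langle s+1\rangle.$$
For $s\in S$, the factor $\langle s\rangle$ would occur to an odd power on the right. So $S=\emptyset$. Distinct pairs $\{c+1,-c\}$ are disjoint, so all $n_c\ge0$, and $\mathbf x$ splits as claimed. $\square$

### 7.2. Rank two

Let $(V_1,V_2)$ satisfy the conditions of Theorem 2, and split $\mathbf x$ into pairs. Call the entries of $\mathbf s_1\sqcup\widehat{\mathbf p}_1$ *left* and those of $-\mathbf s_2$ *right*. To each pair $\{c+1,-c\}$ attach a module from Proposition 9:

- family 1 if both entries are left;
- family 2 if the pair is mixed, with $c+1$ denoting the left entry;
- family 3 if both entries are right.

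The tensor product of these modules is finite-dimensional. Its top is, up to $\approx$,
$$\big(A(\mathbf s_1\sqcup\widehat{\mathbf p}_1)\otimes\mathbb C_g\big)\boxtimes V(\mathbf s_2,h),$$
and (11) holds for it.

Apply Lemma 5 to the first factor, deleting $\widehat{\mathbf p}_1$ and choosing $\Gamma_x$ for each non-special $x\in\mathbf p_1$. We obtain a dominant pair $\big(V(\mathbf s_1,g'),V(\mathbf s_2,h)\big)$ with $\pi=\prod_{x\in\mathbf p_1}\alpha_x$. By (1), $g'/h=\pm f_1/f_2$. Tensoring with $\mathbb C_{f_2/h}$ shows that $(V_1,V_2)$ is dominant.

### 7.3. Arbitrary rank

Let $(V_1,\dots,V_n)$ satisfy the conditions of Theorem 2. All $f_i/f_j$ lie in $\mathcal F$. After tensoring with a single $\mathbb C_g$, we may therefore assume that each $f_i$ is a product of series $\Gamma_s$ and $\theta_s$ with nonnegative exponents. By Lemma 5, $V_i$ is then a composition factor of $A(\mathbf a_i)$ for some list $\mathbf a_i$.

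The lists may be taken of equal length. In case (Y), pad them with zeros. In case (U), $\mu^\pm(V_i)^2\in u^{-|\mathbf a_i|}\mathbb C(t)$, so (1) and (13) force the lengths to agree.

Take the tensor product over $j$ of the modules of Lemma 8 attached to the $j$th entries of $\mathbf a_1,\dots,\mathbf a_n$. By Lemma 7, it has an irreducible subquotient $M$ of highest weight $(V_1,\dots,V_n)$. The weight spaces of $M$ are finite-dimensional. It remains to show that $M$ has finitely many weights.

Fix $i<n$, and let $\mathcal Y_2$ act through the indices $i,i+1$. Let $N$ be an irreducible $\mathcal Y_1\otimes\mathcal Y_1$-submodule of the top $M_\lambda$. It has label $(V_i,V_{i+1})$.

We claim that $\mathcal Y_2N$ is irreducible. A nonzero submodule contains a nonzero weight vector killed by $\mathcal S_{i+1,i}$. Its weight has the form $\lambda-j(\epsilon_i-\epsilon_{i+1})$, so all other raising operators kill it too. Lemma 6 and the irreducibility of $M$ force $j=0$. The submodule therefore meets $N$, and the claim follows. By Section 7.2 and Lemma 7(a), $\mathcal Y_2N$ is finite-dimensional.

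Hence the span $M'$ of the weight vectors killed by a power of $\mathsf f_i$ is nonzero. For a weight vector $m$, relation (9) gives
$$\mathsf f_i\,\mathcal S_{ab}\,m\subset\mathcal S_{ab}\,\mathsf f_im+\mathcal S_{a-1,b}\,m+\mathcal S_{a,b+1}\,m,$$
where terms with indices out of range are zero. Induction on the height $a-b$, and then on the power of $\mathsf f_i$ that kills $m$, shows that $M'$ is a submodule. So $M'=M$.

Thus every $\mathsf f_i$ is locally nilpotent on $M$. So is every $\mathsf e_i$, because the weights are bounded above. Let $\bar\lambda$ be the dominant integral $\mathfrak{sl}_n$-weight given by the $\mathfrak{sl}_2$ highest weights of the top. By $\mathfrak{sl}_2$-theory, the set
$$\{\bar\lambda-\beta:M_{\lambda-\beta}\ne0\}\subset\bar\lambda-Q_+$$
is invariant under the Weyl group. Only finitely many dominant weights lie below $\bar\lambda$, so this set is finite. Therefore $\dim M<\infty$, and Theorem 2 is proved. $\square$

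### 7.4. Parameters, and proof of Corollary 3

Choose reduced multisets $\mathbf s_1,\dots,\mathbf s_n$ and multisets $\mathbf p_1,\dots,\mathbf p_{n-1}$ satisfying the pairing condition of Lemma 13. Then (1) defines ratios $f_i/f_{i+1}\in\mathcal F$, and $f_n$ is an arbitrary admissible series. So, in both cases, these data parametrize the finite-dimensional irreducible modules up to similarity and tensoring with the modules $\mathbb C_f$.

In case (Y), suppose $0$ occurs $2a+e$ times in $\mathbf p_i$, with $e\in\{0,1\}$. Put
$$P_i(t)=t^a\prod_{0\ne x\in\mathbf p_i}(t+x).$$
Since $\alpha_0=(t+1)/u$, equation (1) becomes the equation of Corollary 3 with exponent $e$. The pairing condition says exactly that
$$t^eQ_i(t)Q_{i+1}(-t)P_i(t)P_i(-t)\in\mathbb C[t(t+1)].$$
Comparing degrees gives $e=e_i$.

Conversely, the equation with exponent $e_i$ makes $f_i/f_{i+1}$ a rational function of $t$. Being a series in $u^{-2}$, it is invariant under $t\mapsto-1-t$. So it is rational in $u^2$ and lies in $\mathcal F$. Finally, $\mathbf s_i$ is reduced exactly when $Q_i(t)$ and $Q_i(-t)$ are coprime. $\square$

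**Example.** For an evaluation module of $\mathrm Y(\mathfrak q_n)$ with highest weight $\lambda$, we have $f_i=1$, and $Q_i=t+\lambda_i$ if $\lambda_i\neq0$, while $Q_i=1$ if $\lambda_i=0$. Corollary 3 then reduces to Penkov's condition [P]: for each $i$, either $\lambda_i-\lambda_{i+1}\in\mathbb Z_{>0}$ or $\lambda_i=\lambda_{i+1}=0$.
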